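\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\vs}{\langle v_*\rangle}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}

\title[A short proof of well-posedness]{A short proof of global well-posedness for the Landau-Fermi-Dirac equation with Coulomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Golding, Gualdani and Zamponi on global existence, uniqueness and smoothness for the homogeneous Landau-Fermi-Dirac equation with Coulomb potential. Solutions are constructed by delaying the nonlocal coefficients in time, and the a priori estimates are all cases of one identity. Uniqueness and smoothness rest on one bilinear estimate. Existence requires three moments, as before. Uniqueness and smoothness require eight, instead of more than nine and twelve, respectively.
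\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the spatially homogeneous Landau-Fermi-Dirac equation in the Coulomb case,
\begin{equation}\label{LFDeps}
\partial_t f=\frac1{8\pi}\nabla\cdot\int_{\R^3}\frac{\Pi(v-v_*)}{|v-v_*|}
\big[f_*(1-\eps f_*)\nabla f-f(1-\eps f)(\nabla f)_*\big]\,dv_* .
\end{equation}
Here $\Pi(z)$ is the orthogonal projection onto $z^\perp$, and a star means evaluation at $v_*$. The unknown $f(t,v)$ is the velocity density of a gas of fermions, which Pauli's principle confines to the range $0\le f\le 1/\eps$. If $f$ is a solution for $\eps=1$, then $\eps^{-1}f(t/\eps,v)$ is a solution for any given $\eps>0$. We therefore take $\eps=1$, and all results transfer by this scaling.

The Cauchy problem was treated by Bagland \cite{Ba} for hard potentials, and by Alonso, Bagland, Desvillettes and Lods \cite{ABDL} for moderately soft potentials. The Coulomb case is due to Golding, Gualdani and Zamponi \cite{GGZ}. Two later works treat the inhomogeneous Coulomb equation. Sampaio \cite{Sa} constructs distributional solutions for data bounded away from $1$. Golding and Henderson \cite{GH} construct smooth solutions, by a viscous approximation, Schauder's fixed point theorem, barriers and mass spreading. Their data decay pointwise faster than any power and stay away from $0$ and $1$ on some ball, and they do not address uniqueness. Neither result contains that of \cite{GGZ}, which we reprove here.

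To write the equation in divergence form, set
\[
F(s):=s_+(1-s)_+,\qquad K(z):=\frac{\Pi(z)}{8\pi|z|},\qquad
\kappa(z):=\nabla\cdot K(z)=-\frac{z}{4\pi|z|^3},
\]
and let $A[h]:=K*h$ and $\nabla a[h]:=\kappa*h$. Then \eqref{LFDeps} becomes
\begin{equation}\label{LFD}
\partial_t f=\nabla\cdot\big(A[F(f)]\nabla f-F(f)\nabla a[f]\big).
\end{equation}
The associated entropy is
\[
H[f]:=\int_{\R^3}\sigma(f)\,dv,\qquad \sigma(s):=s\ln s+(1-s)\ln(1-s).
\]
It is negative unless $f$ is an indicator function, in which case the diffusion matrix vanishes.

\subsection{Main Results}
Let $W_T:=L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$. A \emph{weak solution} on $[0,T]$ is a function $f\in W_T\cap L^\infty(0,T;L^1)$ with $0\le f\le1$ such that
\begin{equation}\label{weak}
\int_0^T\brak{\partial_tf,\varphi}_{H^{-1},H^1}\,dt
=-\int_0^T\!\!\int_{\R^3}\big(A[F(f)]\nabla f-F(f)\nabla a[f]\big)\cdot\nabla\varphi\,dvdt
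\end{equation}
for all $\varphi\in L^2(0,T;H^1)$. It is \emph{global} if this holds for every $T>0$.

\begin{theorem}\label{thm_existence}
Let $0\le f_{in}\le1$, $(1+|v|^3)f_{in}\in L^1$ and $H[f_{in}]<0$. Then \eqref{LFD} has a global weak solution with $f(0)=f_{in}$. It belongs to $C([0,\infty);L^2)$ and to $L^\infty([0,\infty);L^p)$ for all $1\le p\le\infty$. Its mass, momentum and energy are constant, and its entropy is nonincreasing.

If $(1+|v|^8)f_{in}\in L^1$, there is no other weak solution with this initial datum.
\end{theorem}

This is \cite[Theorem 1.1]{GGZ}, where uniqueness is obtained under a moment of order $m>9$. The construction there uses a time discretization, a viscosity and a confining term. It applies Schaefer's theorem at each time step and then takes two successive limits, with new estimates at each level.

We use one parameter and one limit. Evaluating the nonlocal coefficients at time $t-\tau$ and adding $\tau\Delta f$ leaves a semilinear equation, which Picard iteration solves. The delay destroys the H-theorem, which is the source of ellipticity in \cite{GGZ}. However, the approximation does not need it. Ellipticity is governed by $\int F(f)\,dv$, and the plain $L^2$ estimate shows that this quantity decreases at a bounded rate. This gives a local solution. The H-theorem is then needed only for exact solutions, where it shows that the construction can be restarted with a fixed time step.

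\begin{theorem}\label{thm_regularity}
If $(1+|v|^8)f_{in}\in L^1$, the solution of Theorem \ref{thm_existence} belongs to $C^\infty((0,\infty)\times\R^3)$.
\end{theorem}

This is \cite[Theorem 1.2]{GGZ}, proved there under twelve moments by weighted $H^1$ and $H^2$ estimates, interpolation and Schauder theory. We instead reuse the proof of uniqueness. The right side of \eqref{LFD} is bilinear in the pair $(F(f),f)$, and in a suitable anisotropic norm it is bounded and coercive with no loss of weight. Applied to two solutions, this gives uniqueness. Applied to difference quotients in time, it gives all time derivatives. Smoothness in $v$ is then a matter of interior elliptic regularity. The long time behavior, which is the subject of the separate Theorem 1.3 of \cite{GGZ}, is not considered here.

Several ingredients are borrowed. Approximation by delay goes back to Tonelli's method for ordinary differential equations, and is familiar from the retarded mollification of \cite{CKN}. The truncation $F$, the viscosity and the $L^2$ estimate with cubic weight come from \cite{GGZ}, and quadratic cases of the identity \eqref{identity} occur in \cite{GGZ,Sa}. The ellipticity bound is a version of those in \cite{DV,Si,HJL}, and its link with the Fermi-Dirac entropy is due to \cite{Ba}. Anisotropic norms and the corresponding upper bounds are standard for the classical Landau operator \cite{Guo,CM,HJL}. Uniqueness is also proved by weighted $L^2$ estimates in \cite{DV,CG,GGZ}. Everything we need from these works is proved below.

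\subsection{Notations}
We write $\vv=(1+|v|^2)^{1/2}$ and $\|h\|_{L^p_k}^p=\int|h|^p\vv^k\,dv$. Integrals and function spaces are over $\R^3$ unless indicated, and $B_R$ is the ball of radius $R$ about the origin. The symbol $\lesssim$ hides an absolute constant, while $c,C>0$ may depend on the fixed data of the statement being proved. Inside integrals, $z=v-v_*$. Note that $F$ is $1$-Lipschitz and $0\le F(s)\le|s|$. We use the following textbook facts.
\begin{itemize}
\item[(F1)] Let $V\subset X$ be separable Hilbert spaces with dense continuous inclusion, so that $X\subset V'$. The space $L^2(0,T;V)\cap H^1(0,T;V')$ embeds continuously in $C([0,T];X)$ and contains $C^1([0,T];V)$ as a dense subspace. Its elements satisfy $\frac d{dt}\|u\|_X^2=2\brak{u',u}$ \cite{LM}.
\item[(F2)] If $A(t,v)$ is bounded, measurable and uniformly elliptic, and $G\in L^2(0,T;L^2)$, then $\partial_tu=\nabla\cdot(A\nabla u-G)$ has a unique solution in $W_T$ for each datum in $L^2$ \cite{LM}.
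\item[(F3)] Bounded subsets of $W_T$ are precompact in $L^2((0,T)\times B_R)$ (Aubin-Lions; see \cite{Sim}).
\item[(F4)] Let $j\ge1$ and let $A\in W^{j,\infty}(B_{2R})$ be uniformly elliptic. If $u\in H^1(B_{2R})$ solves $\nabla\cdot(A\nabla u)=G$, then $\|u\|_{H^{j+1}(B_R)}\le C(\|u\|_{H^1(B_{2R})}+\|G\|_{H^{j-1}(B_{2R})})$. Here $C$ depends only on $j$, $R$ and the bounds on $A$ \cite[Theorems 8.8 and 8.10]{GT}.
\item[(F5)] By the Gagliardo-Nirenberg inequalities, $\|u\|_{L^4}\lesssim\|u\|_{L^2}^{1/4}\|\nabla u\|_{L^2}^{3/4}$ on $H^1$, and multiplication is a bounded bilinear operation on $H^j\cap L^\infty$.
\end{itemize}

Section \ref{sec_coeff} contains the estimates on $A$ and $\nabla a$. Theorems \ref{thm_existence} and \ref{thm_regularity} are proved in Sections \ref{sec_ex} and \ref{sec_reg}.

\section{Coefficient Bounds}\label{sec_coeff}

Since $K(z)\xi\cdot\xi=|z\times\xi|^2/(8\pi|z|^3)$, it is natural to measure vectors at the point $v$ by
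\[
|\xi|_v^2:=\vv^{-3}\big(|\xi|^2+|v\times\xi|^2\big).
\]
This norm satisfies $\vv^{-3/2}|\xi|\le|\xi|_v\le|\xi|$.

\begin{lemma}[Lower bound]\label{lem_lower}
Let $0\le f\le1$ and $\|f\|_{L^1_2}\le E$. Then
\begin{equation}\label{entropy_F}
|H[f]|^{5/2}\lesssim E\int F(f)\,dv .
\end{equation}
If $\int F(f)\,dv\ge\mu>0$, then
\begin{equation}\label{elliptic}
A[F(f)](v)\xi\cdot\xi\ge c(\mu,E)\,|\xi|_v^2\qquad\text{for all }v,\xi\in\R^3.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\sigma(f)|\lesssim F(f)^{4/5}\le F(f)^{2/5}(f\vv^2)^{2/5}(\vv^{-4})^{1/5}$, so H\"older's inequality gives \eqref{entropy_F}.

For \eqref{elliptic}, let $|\xi|=1$ and define $R,r>0$ by $E/R^2=\mu/2$ and $2\pi r^2R=\mu/4$. The mass of $F(f)$ outside $B_R$ is at most $\mu/2$. The cylinder $\{v_*:|z\times\xi|\le r\}$ meets $B_R$ in a set of volume at most $\mu/4$. Hence $F(f)$ has mass at least $\mu/4$ on $\{v_*\in B_R:|z\times\xi|>r\}$. On this set,
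\[
|z|\le(1+R)\vv,\qquad |\xi|\le r^{-1}|z\times\xi|,\qquad |v\times\xi|\le(1+R/r)|z\times\xi|,
\]
and so $K(z)\xi\cdot\xi\ge c|\xi|_v^2$. Integrating against $F(f_*)$ gives \eqref{elliptic}.
\end{proof}

\begin{lemma}[Upper bounds]\label{lem_upper}
For $h\in L^1\cap L^4$ we have $\nabla\cdot A[h]=\nabla a[h]$, $\nabla\cdot\nabla a[h]=-h$, and
\begin{equation}\label{upper}
\|A[h]\|_{L^\infty}+\|\nabla a[h]\|_{L^\infty}\lesssim\|h\|_{L^1}+\|h\|_{L^4}.
\end{equation}
Moreover, whenever the right sides are finite,
\begin{align}
\vv^2|\nabla a[h](v)|&\lesssim\|h\|_{L^2_8}+\|h\|_{L^4_8},\label{upper_a}\\
|A[h](v)\xi\cdot\eta|&\lesssim\|h\|_{L^2_8}\,|\xi|_v|\eta|_v.\label{upper_A}
\end{align}
\end{lemma}

\begin{proof}
The identities follow from $\nabla\cdot K=\kappa=\nabla(4\pi|z|)^{-1}$. The functions $|z|^{-1}$ and $|z|^{-2}$ lie in $L^{4/3}+L^\infty$, which gives \eqref{upper}. The same fact gives \eqref{upper_a}, because $\vv^2|z|^{-2}\lesssim1+\vs^2|z|^{-2}$ and, by Cauchy-Schwarz, $\|h\|_{L^1_2}\lesssim\|h\|_{L^2_8}$.

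For \eqref{upper_A}, suppose first that $|z|\ge\vv/2$. From $|z\times\xi|\le|v\times\xi|+|v_*||\xi|$ we get $K(z)\xi\cdot\xi\lesssim\vs^2|\xi|_v^2$. If instead $|z|<\vv/2$, then $\vv\le2\vs$, and $K(z)\xi\cdot\xi\le|\xi|^2/|z|\lesssim\vs^3|z|^{-1}|\xi|_v^2$. Since $K$ is symmetric and nonnegative, it follows that
\[
|A[h]\xi\cdot\eta|\lesssim|\xi|_v|\eta|_v\int|h_*|\Big(\vs^2+\frac{\vs^3}{|z|}\Big)dv_*
\lesssim|\xi|_v|\eta|_v\|h\|_{L^2_8}\Big(1+\int\frac{dv_*}{\vs^2|z|^2}\Big)^{1/2}.
\]
The last integral is bounded uniformly in $v$: its integrand is at most $|z|^{-2}$ for $|z|\le1$, and at most $\vs^{-4}+|z|^{-4}$ for $|z|>1$.
\end{proof}

\section{Existence and uniqueness of bounded weak solutions}\label{sec_ex}

We first freeze the nonlocal coefficients. Let $\nu\in[0,1]$, and let $g$ be a measurable function on $[0,T]\times\R^3$ with $0\le g\le1$ and $\|g\|_{L^\infty(0,T;L^1)}\le M$. Consider
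\begin{equation}\label{frozen}
\partial_tf=\nabla\cdot\big(A_g\nabla f-F(f)\nabla a[g]\big),\qquad A_g:=A[F(g)]+\nu\,\mathrm{Id},
\end{equation}
understood for $f\in W_T$ as in \eqref{weak}. By Lemma \ref{lem_upper},
\begin{equation}\label{coef}
|A_g|+|\nabla\cdot A_g|+|\nabla a[g]|\le C(M).
\end{equation}
A weak solution of \eqref{LFD} solves \eqref{frozen} with $g=f$ and $\nu=0$. The estimates of the first step therefore apply both to approximate and to exact solutions.

\begin{proposition}\label{prop_step1}
Let $f_0\in L^1$ with $0\le f_0\le1$. If $\nu>0$, then \eqref{frozen} has a solution $f\in W_T$ with $f(0)=f_0$. For any $\nu\in[0,1]$, every such solution satisfies $0\le f\le1$, conserves mass, and obeys
\begin{gather}
\sup_{t\le T}\|f(t)\|_{L^1_k}+\int_0^T\!\!\int\vv^kA_g\nabla f\cdot\nabla f\,dvdt\le C(k,M,T)\|f_0\|_{L^1_k}\qquad(k\ge0),\label{moments}\\
\int F(f(t))\,dv\ge\int F(f_0)\,dv-\frac{Mt}3\qquad(0\le t\le T).\label{saturation}
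\end{gather}
\end{proposition}

In the second step we take for $g$ a delayed copy of $f$ and let the delay vanish.

\begin{proposition}\label{prop_step2}
Let $f_0\in L^1_3$ with $0\le f_0\le1$. Put $M=\int f_0\,dv$ and suppose that $\int F(f_0)\,dv\ge\mu>0$. Then \eqref{LFD} has a weak solution on $[0,\mu/M]$ with $f(0)=f_0$.
\end{proposition}

The third step is the only one that uses the symmetry of the collision operator.

\begin{proposition}\label{prop_step3}
Every weak solution with $f(0)\in L^1_2$ conserves mass, momentum and energy, and has nonincreasing entropy.
\end{proposition}

In the fourth step we iterate Proposition \ref{prop_step2} and prove uniqueness.

\subsection{Step 1: The equation with frozen coefficients}

\begin{proof}[Proof of Proposition \ref{prop_step1}]
Let $\nu>0$. For $u\in C([0,T];L^2)$, let $\Phi(u)\in W_T$ be the solution, given by (F2), of $\partial_tf=\nabla\cdot(A_g\nabla f-F(u)\nabla a[g])$ with datum $f_0$. Testing the equation for $\Phi(u_1)-\Phi(u_2)$ with this difference gives
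\[
\|\Phi(u_1)(t)-\Phi(u_2)(t)\|_{L^2}^2\le\frac C\nu\int_0^t\|u_1-u_2\|_{L^2}^2\,ds .
\]
Hence some iterate of $\Phi$ is a contraction, and $\Phi$ has a fixed point, which solves \eqref{frozen}.

Now let $\nu\in[0,1]$ and let $f\in W_T$ be any solution. Let $\omega$ be a Schwartz function, and let $\beta\in C^2(\R)$ satisfy $\beta(0)=0$, with $\beta'$ and $\beta''$ bounded. Put
\[
\gamma(s):=\int_0^sF(r)\beta''(r)\,dr.
\]
By the density statement in (F1), $\frac d{dt}\int\omega\beta(f)\,dv=\brak{\partial_tf,\omega\beta'(f)}$. We test \eqref{frozen} with $\omega\beta'(f)$ and write $\beta'(f)\nabla f=\nabla\beta(f)$ and $F(f)\beta''(f)\nabla f=\nabla\gamma(f)$. Integrating these two gradients by parts, with $\nabla\cdot\nabla a[g]=-g$, yields
\begin{equation}\label{identity}
\begin{aligned}
\frac d{dt}\int\omega\beta(f)\,dv&+\int\omega\beta''(f)A_g\nabla f\cdot\nabla f\,dv\\
&=\int\Big[\omega g\gamma(f)+\beta(f)\nabla\cdot(A_g\nabla\omega)+(F\beta'-\gamma)(f)\,\nabla a[g]\cdot\nabla\omega\Big]dv .
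\end{aligned}
\end{equation}
We use the weights $\omega=\vv^ke^{-\delta\vv}$ with $0<\delta\le1$. They satisfy $|\nabla\omega|+|\nabla^2\omega|\le C(k)\omega$, uniformly in $\delta$.

First take $\beta\ge0$ convex and vanishing exactly on $[0,1]$. Then $\gamma=F\beta'=0$, so by \eqref{coef} the right side of \eqref{identity} is at most $C\int\omega\beta(f)\,dv$. Gronwall's lemma gives $\beta(f)=0$, that is, $0\le f\le1$. From now on only the values of $\beta$ on $[0,1]$ matter, and there $|\beta|+|\gamma|+|F\beta'|\le C(\beta)s$.

Next take $\beta(s)=s+s^2/2$. The right side of \eqref{identity} is again at most $C(k,M)\int\omega\beta(f)\,dv$. Gronwall's lemma and monotone convergence as $\delta\to0$ give \eqref{moments}.

It follows that, if $f_0\in L^1_k$, then \eqref{identity} also holds for \emph{every polynomial $\omega$ of degree at most $k$}. Indeed, apply it to $\omega e^{-\delta\vv}$, integrate in time and let $\delta\to0$. The integrands are dominated by $C\vv^k(f+A_g\nabla f\cdot\nabla f)$, and those at the endpoints by $C\vv^kf$.

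In particular we may take $\omega=1$. The choice $\beta(s)=s$ gives conservation of mass. The choice $\beta(s)=s^2-s=-F(s)$, for which $\gamma\le2\int_0^1F=1/3$, gives \eqref{saturation}.
\end{proof}

\subsection{Step 2: Local existence by delay}

\begin{proof}[Proof of Proposition \ref{prop_step2}]
Let $T=\mu/M\le1$ and $0<\tau<T$. Let $f_\tau\in W_T$ solve \eqref{frozen} with datum $f_0$, with $\nu=\tau$, and with $g$ equal to
\[
g_\tau(t):=\begin{cases}f_0,&t\le\tau,\\ f_\tau(t-\tau),&t>\tau.\end{cases}
\]
It is obtained by applying Proposition \ref{prop_step1} on $[0,\tau]$, $[\tau,2\tau]$, and so on. On each interval $g_\tau$ is already known, takes values in $[0,1]$ and has mass $M$.

By \eqref{moments} and \eqref{saturation}, the functions $f_\tau(t)$ and $g_\tau(t)$ are bounded in $L^1_3$, and $\int F(g_\tau(t))\,dv\ge2\mu/3$, for all $t\le T$ and all $\tau$. Lemma \ref{lem_lower} gives $A[F(g_\tau)]\ge c\vv^{-3}\mathrm{Id}$. Thus \eqref{moments} with $k=3$ bounds $\nabla f_\tau$ in $L^2(0,T;L^2)$. By \eqref{coef}, the fluxes
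\[
J_\tau:=(A[F(g_\tau)]+\tau\,\mathrm{Id})\nabla f_\tau-F(f_\tau)\nabla a[g_\tau]
\]
are bounded in the same space, so $f_\tau$ is bounded in $W_T$.

By (F3) and the moment bound, along a sequence $\tau\to0$ we have $f_\tau\to f$ weakly in $W_T$ and strongly in $L^1((0,T)\times\R^3)$. The limit satisfies $0\le f\le1$ and has mass $M$, and $f(0)=f_0$ by (F1). Since translations are continuous in $L^1$, also $g_\tau\to f$ in $L^1((0,T)\times\R^3)$. By \eqref{upper},
\[
\|A[F(g_\tau)-F(f)]\|_{L^\infty}+\|\nabla a[g_\tau-f]\|_{L^\infty}\le C\|g_\tau-f\|_{L^1}^{1/4}\to0\quad\text{in }L^4(0,T).
\]
Therefore $J_\tau\to A[F(f)]\nabla f-F(f)\nabla a[f]$ in distributions, hence weakly in $L^2(0,T;L^2)$. This proves \eqref{weak}.
\end{proof}

\subsection{Step 3: Conservation laws and the H-theorem}

\begin{proof}[Proof of Proposition \ref{prop_step3}]
We use \eqref{identity} with $g=f$ and $\nu=0$, and abbreviate $F=F(f)$. Take $\beta(s)=s$ and $\omega\in\{1,v_i,|v|^2\}$. Exchanging $v$ and $v_*$ in the last term, and using that $\kappa$ is odd, we find
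\[
\frac d{dt}\int\omega f\,dv=\iint fF_*\Big[K(z):\nabla^2\omega(v)+\kappa(z)\cdot\big(\nabla\omega(v)-\nabla\omega(v_*)\big)\Big]dv_*dv .
\]
The bracket vanishes for affine $\omega$. For $\omega=|v|^2$ it equals $2\operatorname{tr}K(z)+2\kappa(z)\cdot z=0$.

For the entropy, take $\omega=1$ and, for $\delta>0$,
\[
\beta_\delta(s):=-\int_0^1\frac{\min(s,r)-sr}{r(1-r)+\delta}\,dr,
\qquad\text{so that}\qquad\beta_\delta''(s)=\frac1{s(1-s)+\delta}.
\]
As $\delta\downarrow0$ we have $\beta_\delta(s)\downarrow\sigma(s)$ and $\gamma_\delta(s)\uparrow s$ on $[0,1]$. The entropy is finite by \eqref{entropy_F}, and $\nabla f=0$ almost everywhere on $\{F=0\}=\{f=0\}\cup\{f=1\}$. Monotone convergence in each term of \eqref{identity} gives, for all $t_1<t_2$,
\[
H[f(t_2)]-H[f(t_1)]=\int_{t_1}^{t_2}\Big(\int f^2\,dv-I\Big)dt,\qquad
I:=\int_{\{F>0\}}\frac{A[F]\nabla f\cdot\nabla f}{F}\,dv .
\]

It remains to show that $\int f^2\,dv\le I$ at every time when $f\in H^1$. Let $K_R=K\mathbf 1_{B_R}$ and $\kappa_R=\kappa\mathbf 1_{B_R}$, which are integrable. Since $K(z)z=0$, no boundary term arises and $\nabla\cdot K_R=\kappa_R$. As $K_R$ is even and nonnegative,
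\begin{align*}
\int(\kappa_R*f)\cdot\nabla f\,dv&=\iint K_R(z)(\nabla f)_*\cdot\nabla f\,dv_*dv\\
&\le\frac12\iint_{\{FF_*>0\}}\Big[\frac{F_*}FK_R(z)\nabla f\cdot\nabla f+\frac F{F_*}K_R(z)(\nabla f)_*\cdot(\nabla f)_*\Big]dv_*dv\le I .
\end{align*}
Finally, $\|(\kappa-\kappa_R)*f\|_{L^2}\le\|\kappa-\kappa_R\|_{L^2}\|f\|_{L^1}\to0$ as $R\to\infty$. So the left side tends to $\int\nabla a[f]\cdot\nabla f\,dv=\int f^2\,dv$.
\end{proof}

\subsection{Step 4: Proof of Theorem \ref{thm_existence}}

For uniqueness we work in the Hilbert spaces
\[
X:=L^2_8,\qquad V:=\Big\{u\in H^1_\loc:\ \|u\|_V^2:=\int\vv^8\big(u^2+|\nabla u|_v^2\big)dv<\infty\Big\}.
\]
Truncation and mollification show that $C_c^\infty$ is dense in both. We embed $X$ in $V'$ by the scalar product of $X$. With this convention, the bilinear operator $Q(h,u):=\nabla\cdot(A[h]\nabla u-h\nabla a[u])$ acts on $\varphi\in V$ by
\[
\brak{Q(h,u),\varphi}=-\int\vv^8\big(A[h]\nabla u-h\nabla a[u]\big)\cdot\Big(\nabla\varphi+\frac{8v}{\vv^2}\varphi\Big)dv .
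\]
Since $\vv^8|\nabla u|_v^2\ge\vv^5|\nabla u|^2$, we may apply (F5) to $\vv^2u$ and obtain
\begin{equation}\label{L4}
\|u\|_{L^4_8}\lesssim\|u\|_X^{1/4}\|u\|_V^{3/4}.
\end{equation}

\begin{lemma}[Bilinear estimate]\label{lem_Q}
For $h\in X$ and $u\in V$,
\begin{equation}\label{bounded}
\|Q(h,u)\|_{V'}\lesssim\|h\|_X\|u\|_V.
\end{equation}
If $\|h\|_X\le C_0$ and $A[h](v)\xi\cdot\xi\ge c_0|\xi|_v^2$ for all $v,\xi$, with $c_0>0$, then
\begin{equation}\label{coercive}
\brak{Q(h,u),u}\le-\frac{c_0}2\|u\|_V^2+C(c_0,C_0)\|u\|_X^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{upper_A}, the part of $\brak{Q(h,u),\varphi}$ containing $A[h]$ is $\lesssim\|h\|_X\|u\|_V\|\varphi\|_V$ in absolute value. By \eqref{upper_a}, \eqref{L4} and $|\xi|\le\vv^{3/2}|\xi|_v$, the other part is $\lesssim\|h\|_X\|u\|_X^{1/4}\|u\|_V^{3/4}\|\varphi\|_V$. This proves \eqref{bounded}. For $\varphi=u$ we keep the term $A[h]\nabla u\cdot\nabla u$ and bound the rest in the same way:
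\[
\brak{Q(h,u),u}\le-c_0\big(\|u\|_V^2-\|u\|_X^2\big)+C\|u\|_V\|u\|_X+C\|u\|_X^{1/4}\|u\|_V^{7/4}.
\]
Young's inequality gives \eqref{coercive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_existence}]
\emph{Existence.} Let $M=\|f_{in}\|_{L^1}$ and $E=\|f_{in}\|_{L^1_2}$. By Proposition \ref{prop_step3} and \eqref{entropy_F}, the datum $f_{in}$ and any weak solution starting from it satisfy
\begin{equation}\label{mu}
\int F(f(t))\,dv\ge\mu:=c\,E^{-1}|H[f_{in}]|^{5/2}>0,
\end{equation}
where $c$ is an absolute constant. Moreover, $f(t)$ has mass $M$ and lies in $L^1_3$ by \eqref{moments}. So Proposition \ref{prop_step2} can be applied on consecutive intervals of the same length $\mu/M$, and this produces a global weak solution. The $L^p$ bounds follow from conservation of mass and $0\le f\le1$. The other properties are given by (F1) and Proposition \ref{prop_step3}.

\emph{Uniqueness.} Let $f$ be any weak solution on $[0,T]$ whose datum lies in $L^1_8$ and has negative entropy. By \eqref{moments} with $k=8$, \eqref{mu} and \eqref{elliptic}, we have $f\in L^2(0,T;V)$, and $h=F(f(t))$ satisfies the hypotheses of \eqref{coercive} uniformly in $t\le T$. Testing \eqref{weak} with $\vv^8\varphi$ for $\varphi\in C_c^\infty$, and using density and \eqref{bounded}, we get
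\begin{equation}\label{abstract}
f'=Q(F(f),f)\in L^2(0,T;V').
\end{equation}
If $g$ is another such solution, then $w=f-g$ solves
\[
w'=Q(F(f),w)+Q(F(f)-F(g),g),
\]
and $\|F(f)-F(g)\|_X\le\|w\|_X$. By Lemma \ref{lem_Q} and Young's inequality,
\begin{equation}\label{stability}
\brak{w',w}+c\|w\|_V^2\le C\big(1+\|g\|_V^2\big)\|w\|_X^2\qquad\text{for a.e. }t,
\end{equation}
where $c$ and $C$ depend only on $f(0)$ and $T$. Since $\|g\|_V^2$ is integrable in time, (F1) and Gronwall's lemma show that $w=0$ if $w(0)=0$.
\end{proof}

\section{Regularity of Weak Solutions}\label{sec_reg}

In this section $f_{in}\in L^1_8$, and $f$ is the solution of Theorem \ref{thm_existence}. We begin with time derivatives. Because Lemma \ref{lem_Q} loses no weight, eight moments suffice for all of them.

\begin{lemma}\label{lem_time}
The solution belongs to $C^\infty((0,\infty);V)$.
\end{lemma}

\begin{proof}
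By \eqref{L4}, $\|u_1u_2\|_X\le\|u_1\|_{L^4_8}\|u_2\|_{L^4_8}\lesssim\|u_1\|_V\|u_2\|_V$. Hence $P(u):=Q(u-u^2,u)$ is a continuous cubic polynomial from $V$ to $V'$, and \eqref{abstract} reads $f'=P(f)$.

We show by induction that $f\in H^n_\loc((0,\infty);V)$. The case $n=0$ is known. Assume the claim for some $n\ge0$ and put $u=f^{(n)}$. Then $u'\in L^2_\loc((0,\infty);V')$. For $n=0$ this is \eqref{abstract}. For $n\ge1$, the functions $f,\dots,f^{(n-1)}$ are locally $H^1$, hence locally bounded, with values in $V$, and Leibniz's rule gives
\begin{equation}\label{linearized}
u'=Lu+S,\qquad L\varphi:=DP(f)\varphi=Q(F(f),\varphi)+Q((1-2f)\varphi,f).
\end{equation}
Here $S$ is a continuous polynomial in $f,\dots,f^{(n-1)}$, so $S\in H^1_\loc((0,\infty);V')$.

Fix $0<t_0<T$. For $0<\tau\le1$, let $D_\tau u(t):=(u(t+\tau)-u(t))/\tau$ and $w:=D_\tau u$. All bounds below hold on $[t_0,T]$, uniformly in $\tau$. We know that $w$ is bounded in $L^2(t_0,T;V')$, and we claim that
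\begin{equation}\label{claim}
w'=Q(F(f),w)+G,\qquad\|G\|_{V'}\le\lambda_\tau(t)\big(1+\|w\|_X\big),
\end{equation}
with $\lambda_\tau$ bounded in $L^2(t_0,T)$.

For $n=0$ we have $G=Q(D_\tau F(f),f(\cdot+\tau))$, and \eqref{bounded} allows $\lambda_\tau=C\|f(\cdot+\tau)\|_V$. For $n\ge1$, \eqref{linearized} gives
\[
G=Q((1-2f)w,f)+(D_\tau L)\,u(\cdot+\tau)+D_\tau S.
\]
Since $|1-2f|\le1$ and $DP$ is Lipschitz on bounded subsets of $V$,
\[
\|G\|_{V'}\le C\|w\|_X+C\|D_\tau f\|_V\|u(\cdot+\tau)\|_V+\|D_\tau S\|_{V'}.
\]
It is thus enough to show that $\|D_\tau f\|_V\le C(1+\|w\|_X)$. For $n\ge2$ this holds because $f$ is $C^1$ with values in $V$. For $n=1$ we have $(D_\tau f)'=w$. Also $D_\tau f$ is bounded in $X$, since $f'=u$ is continuous in $X$ by (F1). Then \eqref{stability} with $g=f(\cdot+\tau)$ gives
\[
c\|D_\tau f\|_V^2\le C\|D_\tau f\|_X^2+\|w\|_X\|D_\tau f\|_X\le C\big(1+\|w\|_X\big).
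\]
This proves \eqref{claim}.

Now let $\zeta=t-t_0$ and test \eqref{claim} with $\zeta^2w$. Differentiating $\zeta^2$ produces the term $2\zeta\|w\|_X^2\le2\|\zeta w\|_V\|w\|_{V'}$. By \eqref{coercive} and Young's inequality,
\[
\frac d{dt}\|\zeta w\|_X^2+c\|\zeta w\|_V^2\le C(1+\lambda_\tau^2)\big(1+\|\zeta w\|_X^2\big)+C\|w\|_{V'}^2 .
\]
Gronwall's lemma bounds $\zeta D_\tau u$ in $L^2(t_0,T;V)$. As $t_0$ and $T$ are arbitrary, $u\in H^1_\loc((0,\infty);V)$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_regularity}]
By Lemma \ref{lem_time}, at every time $t>0$ the function $f(t)$ solves
\begin{equation}\label{stationary}
\nabla\cdot\big(A[F(f)]\nabla f\big)=\partial_tf+\nabla\cdot\big(F(f)\nabla a[f]\big),
\end{equation}
and this equation is locally uniformly elliptic by \eqref{elliptic} and \eqref{mu}. In what follows, all bounds are uniform for $t$ in compact subsets of $(0,\infty)$. We show by induction that $f(t)$ is bounded in $H^j_\loc$ for every $j\ge1$. The case $j=1$ is contained in Lemma \ref{lem_time}. Assume the claim for some $j$.

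For $\chi\in C_c^\infty((0,\infty)\times\R^3)$ we have $\chi f\in L^2(\R;H^j)\cap H^{2j}(\R;L^2)$. Let $(\theta,\xi)$ be the Fourier variables of $(t,v)$. Young's inequality $\brak\theta^2\brak\xi^{j-1}\le\brak\theta^{2j}+\brak\xi^j$ shows that $\chi f\in H^2(\R;H^{j-1})$. Hence $\partial_tf(t)$ is bounded in $H^{j-1}_\loc$.

By (F5), $F(f)=f-f^2$ is bounded in $H^j_\loc$. To estimate the coefficients on a ball $B_R$, use a smooth cutoff to split each of $f$ and $F(f)$ into a compactly supported part and a part vanishing on $B_{2R}$. The second part contributes a function whose derivatives on $B_R$ are all bounded in terms of the mass. For the first part we let derivatives fall on the density and use $K\in L^2_\loc$ and $\kappa\in L^1_\loc$. It follows that $A[F(f)]$ is bounded in $W^{j,\infty}_\loc$ and $\nabla a[f]$ in $H^j_\loc$. By \eqref{upper} and (F5), $F(f)\nabla a[f]$ is bounded in $H^j_\loc$.

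The right side of \eqref{stationary} is therefore bounded in $H^{j-1}_\loc$, and (F4) gives the claim for $j+1$. Consequently $\chi f\in L^2(\R;H^j)\cap H^j(\R;L^2)=H^j(\R^4)$ for all $j$ and all $\chi$. By Sobolev embedding, $f\in C^\infty((0,\infty)\times\R^3)$.
\end{proof}

\end{document}
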